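\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,top=3.9cm,bottom=3.4cm,left=2.8cm,right=2.8cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmintro}{Theorem}
\newtheorem*{corintro}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\mm}{\mathrm{m}}
\newcommand{\lo}{\mathrm{ll}}
\newcommand{\et}{\mathrm{et}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\type}{type}
\DeclareMathOperator{\gr}{gr}
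\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\Sp}{Sp}

\begin{document}
\title[Special fibers of models and liftings of isogenies]{Special fibers of models of diagonalizable group schemes and liftings of isogenies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $k$ be an algebraically closed field of characteristic $p>0$ and let $A$ be a finite abelian $p$-group. We determine all the $k$-group schemes which are special fibers of finite flat models of the diagonalizable group $D(A)$, both in unequal and in equal characteristic. For instance, every commutative group scheme of order $p^n$ which is local with local dual is the special fiber of a model of $\mu_{p^n}$. We also determine all the kernels with which a $p$-power isogeny of principally polarized abelian varieties over $k$ can be lifted to characteristic $0$. This describes all the points of the closure of each Hecke correspondence at $p$ on the Siegel moduli space.
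\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

\textsc{Notation and Conventions.} Throughout, $p$ is any prime and $k$ is an algebraically closed field of characteristic $p$. We write $W=W(k)$, with Frobenius $\sigma$, and $k'$ for an algebraic closure of $k((t))$. A \emph{d.v.r.\ over $k$} is either the ring of integers of a finite extension of $W[1/p]$ (unequal characteristic) or $k[[t]]$ (equal characteristic). It is denoted by $R$, and its fraction field by $K$.

Finite group schemes are commutative and of $p$-power order. A finite or $p$-divisible group $G$ over $k$ is canonically the product $G^{\mm}\times G^{\lo}\times G^{\et}$ of its multiplicative, local-local and \'etale parts. Dieudonn\'e modules are contravariant, and $G^\vee$ is the dual of $G$.

The \emph{type} of $\bigoplus\Z/p^{\nu_i}\Z$, or of $\bigoplus W/p^{\nu_i}W$, is the partition $\nu=(\nu_1\ge\nu_2\ge\cdots)$. We write $\nu\ge\kappa$ if the two partitions have the same sum and $\nu_1+\dots+\nu_i\ge\kappa_1+\dots+\kappa_i$ for all $i$.

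\vspace{.6cm}

Suppose that $K$ has characteristic $0$ and contains the $p^n$-th roots of unity. Then $\mu_{p^n,K}$ is a cyclic group, and it has two obvious finite flat models, $\mu_{p^n,R}$ and $(\Z/p^n\Z)_R$. Many other models lie between them. When a cyclic cover extends to a torsor under one of these, its reduction is a torsor under the special fiber of the model. So one would like to know into which group schemes a cyclic group, or any finite abelian $p$-group, can degenerate.

For $n=1$ the answer is contained in the classification of Tate and Oort (\cite{TO}). For $n=2$ Tossici described all the models and computed their special fibers (\cite[\S\S3--4]{To}). M\'ezard, Romagny and Tossici parametrized the Breuil--Kisin modules of the models of $\mu_{p^n}$ by matrices subject to congruences, and made these explicit for $n\le3$ (\cite{MRT}). Starting from the special fiber instead, Oort and Mumford proved that every finite commutative group scheme lifts to characteristic $0$ (\cite{OM}). Their theorem does not say which generic fibers are possible.

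In this paper we determine all the possible pairs of generic and special fibers. For a finite $k$-group scheme $G$, let $\tau_p(G)$ be the type of its Dieudonn\'e module. If $G$ is local, its ring has the form $k[x_1,\dots,x_r]/(x_1^{p^{\kappa_1}},\dots,x_r^{p^{\kappa_r}})$, and we put $\tau_F(G)=\kappa$. Let $A$ be a finite abelian $p$-group and $D(A)$ the diagonalizable group with character group $A$. We call $G$ a \emph{degeneration} of $D(A)$ if, over some d.v.r.\ $R$ over $k$, there is a finite flat group scheme with generic fiber $D(A)_K$ and special fiber $G$.

\begin{thmintro}$\ref{thm:main}$.
Let $G$ be a finite $k$-group scheme and let $\Gamma$ be the character group of $G^{\mm}$.
\begin{itemize}
\item[(i)] $G$ is a degeneration of $D(A)$ in unequal characteristic if and only if there are subgroups $A_1\subseteq A_2\subseteq A$ with
$$A_1\simeq G^{\et}(k),\qquad A/A_2\simeq\Gamma,\qquad \type(A_2/A_1)\ge\tau_p(G^{\lo}).$$
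\item[(ii)] $G$ is a degeneration of $D(A)$ in equal characteristic if and only if $G^{\et}=0$ and there is a subgroup $A_2\subseteq A$ with $A/A_2\simeq\Gamma$ and $\type(A_2)\ge\tau_F(G^{\lo})$.
\end{itemize}
\end{thmintro}

Local-local group schemes of large order move in families of positive dimension, but in each characteristic only one partition attached to them matters. For a cyclic group even this condition disappears.

\begin{corintro}$\ref{cor:cyclic}$.
A group scheme $G$ of order $p^n$ is a degeneration of $\mu_{p^n}$ in unequal characteristic if and only if $\Gamma$ and $G^{\et}(k)$ are cyclic. It is one in equal characteristic if and only if $\Gamma$ is cyclic and $G^{\et}=0$.
\end{corintro}

We then solve the same problem in the presence of a polarization. Let $f:(B,\lambda)\to(B',\lambda')$ be an isogeny of principally polarized abelian varieties of dimension $g$ with $f^*\lambda'=p^c\lambda$. Giving $f$ amounts to giving its kernel, which is a Lagrangian subgroup scheme of $B[p^c]$. In characteristic $0$ the type of the kernel belongs to
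$$\Sigma_g=\{\nu_1\ge\dots\ge\nu_{2g}\ge0\ ;\ \nu_i+\nu_{2g+1-i}=c\text{ for all }i\},$$
and the isogenies of type $\nu$ form the Hecke correspondence $T_\nu$.

For $g=1$ the closure of $T_\nu$ in characteristic $p$ is described by Katz and Mazur (\cite[Ch.~12--13]{KM}). For general $g$, the work on congruence relations describes it over the ordinary locus and shows that the ordinary isogenies are dense (\cite[VII.4]{FC}, \cite{We}; see \cite{Mo}, \cite{Le} for other Shimura varieties). This leaves open which of the $T_\nu$ pass through a given non-ordinary point.

\begin{thmintro}$\ref{thm:siegel}$.
Let $(B,\lambda)$ be a principally polarized abelian variety over $k$ of dimension $g$, let $H\subseteq B[p^c]$ be a Lagrangian subgroup scheme and let $\nu\in\Sigma_g$. Then $(B,\lambda,H)$ lifts to characteristic $0$ with a subgroup of type $\nu$ if and only if
$$\nu\leadsto(\type H(k),\kappa')\quad\text{for some }\kappa'\ge\tau_p(H^{\lo}).$$
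If $B$ has $p$-rank $0$, the condition is simply $\nu\ge\tau_p(H)$.
\end{thmintro}

Here $\leadsto$ is an elementary relation between Lagrangian subgroups of $(\Z/p^c\Z)^{2g}$ and their graded pieces, defined in \ref{def:leadsto}. In particular, in $p$-rank $0$ every such isogeny lifts to one with kernel $(\Z/p^c\Z)^g$.

We now explain the proofs. The inequalities are necessary by semicontinuity. To construct a lifting we first deform in characteristic $p$, following the strategy of \cite{OM}. A deformation which goes straight to an ordinary group gives only some of the types, because the type of an \'etale or multiplicative group cannot change any more. So we split off the ordinary part in very small pieces. For finite group schemes, at each step at most one cyclic \'etale factor and one cyclic multiplicative factor appear. When we lift, the extensions between these factors and the rest can be chosen freely, and the successive choices give exactly the types above a given one in the dominance order.

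In \S1 we collect some preliminary results. In \S2 we construct the deformations. Replacing $F$ by $(1+tn)F$ is a device of Norman (\cite{No}), and deformations of isogenies which raise the $p$-rank are used in \cite{We}. What we add is the control of the type and of the size of the ordinary part. Correspondingly, the cases in which our inequalities are equalities are close to the results of \cite{OM} and \cite{We}, and the main point here is that all the larger types occur. In \S3 we prove the first theorem and in \S4 the second. In the polarized case two \'etale factors may appear at once. We deal with this by combining Rapoport's positivity theorem for the Satake transform (\cite{Rap}) with a computation in $\GSp_4$.

\section{Preliminaries}

\subsection{Types}

For two partitions with the same sum we have, by \cite[I (1.11)]{Ma},
\begin{equation}\label{eq:dom}
\nu\ge\kappa\iff\sum_j\min(\nu_j,i)\le\sum_j\min(\kappa_j,i)\quad\text{for all }i.
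\end{equation}

\begin{defn}
Let $G$ be a finite $k$-group scheme with Dieudonn\'e module $M$, and let $\theta\in\{p,F,V\}$ be nilpotent on $M$. We define $\tau_\theta(G)$ to be the partition $\kappa$ whose number of parts greater than $i$ is the length of $\theta^iM/\theta^{i+1}M$. Equivalently, the kernel of $\theta^i$ on $G$ has order $p^{\sum_j\min(\kappa_j,i)}$ for all $i$.
\end{defn}

For $\theta=p,F$ this agrees with the introduction. The parts of $\tau_\theta(G\times G')$ are those of $\tau_\theta(G)$ together with those of $\tau_\theta(G')$. We have $\tau_p(G^\vee)=\tau_p(G)$ and $\tau_V(G^\vee)=\tau_F(G)$.

\begin{lem}\label{lem:semi}
Let $\mathcal G$ be a finite flat $R$-group scheme whose geometric generic fiber is the constant group $A$. Then $\type(A)\ge\tau_p(\mathcal G_k)$. In equal characteristic $\mathcal G_k^{\mm}=0$ and $\type(A)\ge\tau_V(\mathcal G_k)$.
\end{lem}

\begin{proof}
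The kernel of $p^i$ is finite over $R$, so the order of its special fiber is at least that of its generic fiber. Now apply \eqref{eq:dom}. In equal characteristic the same holds for $V^i:\mathcal G^{(p^i)}\to\mathcal G$, which is $p^i$ on the geometric generic fiber. For large $i$ this also shows that $V$ is nilpotent on $\mathcal G_k$.
\end{proof}

The next lemma is the usual proof of the positivity of Kostka numbers, written for abelian groups.

\begin{lem}\label{lem:kostka}
Suppose that $\type(A)\ge\kappa$. Let $m\ge1$ be a part of $\kappa$ and let $\kappa^-$ be obtained by deleting it. Then $A$ has a subgroup $A'$ with $A/A'\simeq\Z/p^m\Z$ and $\type(A')\ge\kappa^-$. It also has a subgroup $A''\simeq\Z/p^m\Z$ with $\type(A/A'')\ge\kappa^-$.
\end{lem}

\begin{proof}
Let $\nu=\type(A)$. Since $\nu_1\ge m$, there is $j$ such that $a=\nu_j\ge m>b=\nu_{j+1}\ge0$. Project $A$ onto $\Z/p^a\Z\oplus\Z/p^b\Z$, and map this onto $\Z/p^m\Z$ by $(x,y)\mapsto x+p^{m-b}y$. The kernel of the second map is generated by $(-p^{m-b},1)$, which has order $p^{a+b-m}$. So the kernel $A'$ of the composition has type
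$$\nu^-=(\nu_1,\dots,\nu_{j-1},a+b-m,\nu_{j+2},\dots).$$
Write $s_i$ for the sum of the first $i$ parts. For $i<j$ we have $s_i(\nu^-)=s_i(\nu)\ge s_i(\kappa)\ge s_i(\kappa^-)$. For $i\ge j$ we have $s_i(\nu^-)=s_{i+1}(\nu)-m\ge s_{i+1}(\kappa)-m\ge s_i(\kappa^-)$. The last assertion follows by Pontryagin duality.
\end{proof}

\subsection{Specialization}

Let $\Lambda$ be $\Z_p$ or $\F_p$. Let $\cM$ be a $\Lambda$-scheme of finite type and $\cU$ an open subscheme of its generic fiber. We say that $x\in\cM(k)$ \emph{lifts to} $\cU$ if it is the reduction of a point of $\cM(R)$ with generic point in $\cU$, for some d.v.r.\ $R$ over $k$. The following is standard.

\begin{lem}\label{lem:spec}
A point $x\in\cM(k)$ lifts to $\cU$ if and only if its image lies in the closure of $\cU$. In particular, if $y\in\cM(k[[t]])$ and $y_{k'}$ lifts to $\cU$, then so does $y_k$.
\end{lem}

\begin{proof}
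Only the sufficiency in the first statement needs a proof. Let $O$ be the completed local ring at $x$ of $\cM\otimes W$ if $\Lambda=\Z_p$, and of $\cM\otimes k$ if $\Lambda=\F_p$. It is faithfully flat over the local ring of $\cM$. Hence the inverse image of $\cU$ in $\Spec O$ is a nonempty open set. If it contains the closed point, then $\Lambda=\F_p$ and we take the constant lifting. Otherwise it contains a prime $\mathfrak p$ with $\dim O/\mathfrak p=1$, since the punctured spectrum of $O$ is a Jacobson scheme. We take for $R$ the normalization of $O/\mathfrak p$.
\end{proof}

\section{Deformations in characteristic $p$}

The \emph{stable rank} of a semilinear endomorphism of a finite dimensional vector space is the rank of its large powers. It is additive in exact sequences.

\subsection{Deformations with constant $\tau_V$}

We use the Dieudonn\'e theory of unipotent groups as in \cite[V \S1]{DG}. If $G$ is unipotent with Dieudonn\'e module $M$, then $\Hom(G,W_m)$ is the kernel of $V^m$ on $M$. Here $W_m$ is the group scheme of Witt vectors of length $m$.

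\begin{prop}\label{prop:equal}
Let $G\ne0$ be a finite local-local $k$-group scheme. There is a finite flat deformation $\mathcal G$ of $G$ over $k[[t]]$ such that $\tau_V(\mathcal G_{k'})=\tau_V(G)$ and $\mathcal G_{k'}\simeq G_1\times\Z/p^m\Z$, with $G_1$ local-local and $m\ge1$.
\end{prop}

\begin{proof}
Let $\overline M=M/VM$ and let $\overline M_s$ be the kernel of $V^s:\overline M\to V^sM/V^{s+1}M$. These subspaces form an increasing filtration, stable under the nilpotent operator $F$. So there is a basis $\bar e_1,\dots,\bar e_r$ of $\overline M$, adapted to the filtration, in which $F$ is strictly triangular.

Let $\kappa_i$ be the least $s$ with $\bar e_i\in\overline M_s$. If $V^se=V^{s+1}e'$ then $V^s(e-Ve')=0$, so $\bar e_i$ has a lifting $e_i$ with $V^{\kappa_i}e_i=0$. The elements $V^se_i$ with $\kappa_i>s$ give a basis of $V^sM/V^{s+1}M$. Hence the $\kappa_i$ are the parts of $\tau_V(G)$, and every element of $M$ is uniquely of the form $\sum_j\sum_{s<\kappa_j}V^s[a_{js}]e_j$. Write
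\begin{equation}\label{eq:structure}
Fe_i=\sum_j\sum_{s<\kappa_j}V^s[a_{ijs}]e_j.
\end{equation}
Since $V^{\kappa_i}Fe_i=0$, uniqueness gives $a_{ijs}=0$ unless $\kappa_j-s\le\kappa_i$.

Put $U=\prod_iW_{\kappa_i}$. The $e_i$ generate $M$, so they define a closed immersion $G\to U$. The term $V^s[a_{ijs}]e_j$ is the composition of $e_j$ with a homomorphism $W_{\kappa_j}\to W_{\kappa_i}$. This is multiplication by a Teichm\"uller representative, followed by the truncation to $W_{\kappa_j-s}$ and the shift into $W_{\kappa_i}$. Summing these maps we get an endomorphism $\psi$ of $U$, and \eqref{eq:structure} says that $G\subseteq\ker(F-\psi)$. Over $k[[t]]$ we define
$$\psi_t(x_1,\dots,x_r)=\psi(x_1,\dots,x_r)+([t]x_1,0,\dots,0),\qquad\mathcal G=\ker(F-\psi_t).$$

Give the Witt coordinate $x_{i,l}$, for $0\le l<\kappa_i$, the weight $p^l$. The addition polynomials are isobaric, so the coordinate $\psi_t(x)_{i,l}$ has weight at most $p^l$. The equations of $\mathcal G$ are $x_{i,l}^p=\psi_t(x)_{i,l}$, and their leading terms $x_{i,l}^p$ are monic and pairwise coprime. Therefore the ring of $\mathcal G$ is free on the monomials with all exponents less than $p$. So $\mathcal G$ is finite and flat of order $p^{\sum\kappa_i}$, and $\mathcal G_k=G$.

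The group $\mathcal G_{k'}\subseteq U_{k'}$ is unipotent. Its Dieudonn\'e module $M'$ is generated by the projections $e_i$. They satisfy $V^{\kappa_i}e_i=0$ and \eqref{eq:structure}, except that a unit multiple of $e_1$ is added to $Fe_1$. Hence the $V^se_i$ with $\kappa_i>s$ span $V^sM'/V^{s+1}M'$. Comparing lengths, they form a basis, so $\tau_V$ is unchanged. On $M'/VM'$ the operator $F$ is triangular with exactly one nonzero diagonal entry, so it has stable rank $1$. This means that the \'etale part of $\mathcal G_{k'}$ is cyclic and nontrivial.
\end{proof}

\subsection{Deformations of isogenies}\label{sec:isog}

Let $X$ be a $p$-divisible group over $k$ and $H\subset X$ a finite subgroup scheme. Let $N'\subseteq N$ be the Dieudonn\'e modules of $X/H$ and $X$, so that $N/N'$ is that of $H$. Choose a decomposition of $W$-modules
$$N=\bigoplus_{j\ge0}N_j\quad\text{with}\quad N'=\bigoplus_{j\ge0}p^jN_j.$$
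The images of the lattices $N\cap p^{-j}N'$ form an increasing filtration of $N/pN$, with graded pieces $\gr_j\simeq N_j/pN_j$. Every linear or semilinear operator which preserves $N$ and $N'$ acts on each $\gr_j$.

The decomposition into multiplicative, local-local and \'etale parts is compatible with both lattices. Therefore:

\smallskip
\noindent$(*)$ \emph{If $r$ is the height of $X^{\et}$ and the type of $H^{\et}(k)$ is written with $r$ parts, some possibly zero, then the multiplicity of the part $j$ is the stable rank of $F$ on $\gr_j$. The height of $X^{\mm}$ is the stable rank of $V$ on $\bigoplus_j\gr_j$.}
\smallskip

By a \emph{triple} we mean a $p$-divisible group $X$, an isomorphism $\lambda:X\to X^\vee$ with $\lambda^\vee=-\lambda$, and a finite flat subgroup $H\subseteq X[p^c]$ which is \emph{Lagrangian}, that is, equal to its orthogonal. The integer $c$ is fixed. For a triple over $k$ the module $N$ has a perfect alternating form with $\la Fv,w\ra=\sigma\la v,Vw\ra$, and the dual lattice of $N'$ is $p^{-c}N'$. By the symplectic elementary divisor theorem we can then assume that $N_i$ is orthogonal to $N_j$ unless $i+j=c$. In particular $\gr_j$ is dual to $\gr_{c-j}$. We write $n^*$ for the adjoint of a linear endomorphism $n$.

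\begin{defn}
A linear endomorphism $n$ of $N[1/p]$ is \emph{admissible} if $n^2=0$ and the operators $nF$ and $Vn$ preserve both $N$ and $N'$.
\end{defn}

We do not require $n$ itself to preserve the two lattices.

\begin{lem}\label{lem:deform}
Let $n$ be admissible and put $u=t^p$. There is a deformation of $(X,H)$ over $k[[t]]$ whose fiber over $k'$ is given by the lattices $N'\otimes W(k')\subseteq N\otimes W(k')$ with the operators
$$F_1=(1+[u]n)F,\qquad V_1=V(1-[u]n).$$
In particular $\tau_p(H)$ is unchanged. If $(X,\lambda,H)$ is a triple and $n^*=-n$, we obtain a deformation of the triple.
\end{lem}

\begin{proof}
Let $\fS=W[[t]]$ with $\sigma(t)=t^p$. By a theorem of de Jong (\cite[Main Theorem 1 and \S\S2.3--2.4]{dJ}), the crystalline Dieudonn\'e functor is an anti-equivalence from $p$-divisible groups over $k[[t]]$ to the following category. Its objects are finite free $\fS$-modules $P$ with a topologically quasi-nilpotent connection and horizontal maps $\Phi:\sigma^*P\to P$ and $\Psi:P\to\sigma^*P$ whose two compositions are $p$. The functor commutes with base change and with duality (\cite[5.3]{BBM}).

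Take $P=N\otimes\fS$ or $P=N'\otimes\fS$. Regard $F$ and $V$ as linear maps between $\sigma^*N$ and $N$, and put
$$\Phi=(1+t^pn)F,\qquad\Psi=V(1-t^pn).$$
By admissibility these maps are defined for both choices of $P$, and their compositions are $p$. They are horizontal for $\nabla=d+C\,dt$ if and only if
$$C=-pt^{p-1}n+t^{p-1}\Phi\,\sigma^*(C)\,\Psi.$$
Let $\mathcal A=\End(N)\cap\End(N')$. We have $pn=(nF)V\in\mathcal A$, so the right hand side is a $t$-adic contraction of $\mathcal A[[t]]$. Let $C$ be its fixed point.

We check quasi-nilpotence. Modulo $p$ the operator $\delta=\nabla_{d/dt}^{\,p}$ vanishes on $\sigma^*P$. So on $P/pP$ it takes values in $\ker\Psi=\operatorname{im}\Phi$ and it vanishes on $\operatorname{im}\Phi$. Hence $\delta^2=0$.

The inclusion $N'\otimes\fS\subseteq N\otimes\fS$ now gives an isogeny over $k[[t]]$, whose kernel deforms $H$. Its fibers are computed through the Frobenius equivariant maps $t\mapsto0$ and $t\mapsto[t]$. If $n^*=-n$, then $1+t^pn$ is symplectic and the contraction preserves the condition $C^*=-C$. So the form is horizontal and compatible with $\Phi$ and $\Psi$, and $\lambda$ lifts. The dual of $N'\otimes\fS$ is $p^{-c}N'\otimes\fS$, so the kernel is Lagrangian.
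\end{proof}

\subsection{Splitting off a small ordinary part}

For a vector $x$ and a linear form $y$ we write $x\otimes y$ for the map $v\mapsto y(v)x$.

\begin{prop}\label{prop:GL}
Let $X\ne0$ be local-local. Then $(X,H)$ has a deformation over $k[[t]]$, with fiber $(X_1,H_1)$ over $k'$, such that $\tau_p(H_1)=\tau_p(H)$ and the heights of $X_1^{\et}$ and $X_1^{\mm}$ are at most $1$ and not both $0$.
\end{prop}

\begin{proof}
We apply \ref{lem:deform} and $(*)$ with a suitable $n=x\otimes y$. We distinguish two cases.

\smallskip
\fbox{Case 1: $F$ or $V$ is nonzero on some $\gr_j$.}
Choose subspaces $P'\subset P\subseteq\gr_j$, stable under $F$ and $V$, such that $(F,V)\ne0$ on $Q=P/P'$ and $\dim Q$ is minimal. Let $\bar x\in Q$ be a vector with $(F\bar x,V\bar x)\ne0$. By minimality it generates $Q$. Since $F$ and $V$ are nilpotent, $Q=k\bar x\oplus(FQ+VQ)$. Again by minimality, $F$ and $V$ vanish on $FQ+VQ$. So we may divide by any hyperplane of $FQ+VQ$, and $\dim Q=2$. Thus $Q$ has a basis $\bar x,\bar w$ with
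$$F\bar x=a\bar w,\qquad V\bar x=b\bar w,\qquad F\bar w=V\bar w=0,\qquad(a,b)\ne(0,0).$$

Lift $\bar x$ to $x\in N_j$. Choose $y:N\to W$ which vanishes on $x$ and on the $N_i$ with $i\ne j$, and whose reduction vanishes on $P'$ and sends $\bar w$ to $1$. Then $n=x\otimes y$ has square zero and preserves $N$ and $N'$, so it is admissible. It acts by zero on $P'$, on $\gr_j/P$ and on the other $\gr_i$, so $F_1$ and $V_1$ are nilpotent there. On $Q\otimes k'$ they have the same ranks as $F$ and $V$, and
$$F_1(\bar w+u\bar x)=au^p(\bar w+u\bar x),\qquad V_1\bar w=-bu^{1/p}\bar w.$$
So the stable rank of $F_1$ is $1$ if $a\ne0$ and $0$ otherwise. The same holds for $V_1$ and $b$.

\smallskip
\fbox{Case 2: $F=V=0$ on every $\gr_i$.}
Let $j$ be the largest index with $N_j\ne0$. Then $p^jN\subseteq N'$, and the vanishing on $\gr_j$ gives
\begin{equation}\label{eq:top}
FN+VN\subseteq p^{1-j}N'.
\end{equation}
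Take $x\in N_j\setminus pN_j$, so that $x\notin p^{1-j}N'$. Put $\Omega=N+p^{-j}FN'$. By \eqref{eq:top},
$$p\Omega=F(VN+p^{1-j}N')=F(p^{1-j}N').$$
Hence $Fx\notin p\Omega$. Moreover $p\Omega+WFx$ is contained in $p^{1-j}N'$, so it does not contain $x$. Thus $x$ and $Fx$ are linearly independent in $\Omega/p\Omega$, and there is $y:\Omega\to W$ with $y(x)=0$ and $y(Fx)=1$. Using $pN'\subseteq FN'$ we get
\begin{equation}\label{eq:y}
y(N)\subseteq W,\qquad y(FN')\subseteq p^jW,\qquad y(N')\subseteq p^{j-1}W.
\end{equation}
Since $p^jx\in N'$ and $p^{j-1}Vx\in N'$, these inclusions show that $n=x\otimes y$ is admissible.

On $\bigoplus\gr_i\otimes k'$ we have $F_1=u\,nF$ and $V_1=-u^{1/p}Vn$. Both have rank at most $1$. Since $nFx=x$, the stable rank of $F_1$ is $1$.
\end{proof}

\begin{rem}\label{rem:degrees}
In Case 2, $nF$ vanishes on $\gr_i$ for $i\ne j$, and $Vn$ vanishes on $\gr_i$ for $i\ne j-1$. Indeed, by \eqref{eq:y}, the lattice $p^{-i}N'$ is sent into $pN$ by $nF$ if $i<j$, and by $Vn$ if $i<j-1$. Finally $Vn$ vanishes on $\gr_j$ by \eqref{eq:top}.
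\end{rem}

\begin{prop}\label{prop:Sp}
Let $(X,\lambda,H)$ be a triple with $X\ne0$ local-local. It has a deformation over $k[[t]]$, with fiber $(X_1,\lambda_1,H_1)$ over $k'$, such that $\tau_p(H_1)=\tau_p(H)$ and one of the following holds:
\begin{itemize}
\item[(a)] $X_1^{\et}$ has height $1$;
\item[(b)] $X_1^{\et}$ has height $2$, and $H_1^{\et}(k')$ has type $(j_1,j_2)$ with $j_1\ge c/2\ge j_2$.
\end{itemize}
\end{prop}

\begin{proof}
We begin with two observations. First, let $n=x\otimes y$ be admissible and nonzero, and write $y=\la z,\cdot\ra$. Then $\la z,x\ra=0$, so
$$\tilde n=n-n^*=x\otimes\la z,\cdot\ra+z\otimes\la x,\cdot\ra$$
has square zero. The operators $n^*F$ and $Vn^*$ are adjoint to $Vn$ and $nF$, so they preserve $N$ and $N'$. Hence $\tilde n$ is admissible and $\tilde n^*=-\tilde n$.

Second, if $F\ne0$ is $\sigma$-linear on a symplectic $k$-vector space, then $\la v,Fv\ra\ne0$ for some $v$. Otherwise, evaluating at $v+aw$, we would get $a\la w,Fv\ra+a^p\la v,Fw\ra=0$ for all $a,v,w$, and so $F=0$.

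We now apply \ref{lem:deform} and $(*)$ in four cases.

\smallskip
\fbox{$(F,V)\ne0$ on some $\gr_j$ with $2j\ne c$.}
Take $n$ as in Case 1 of \ref{prop:GL} and use $\tilde n$. It acts as $n$ on $\gr_j$ and by zero on $\gr_i$ for $i\ne j,c-j$. By duality, the stable rank of $F_1$ on $\gr_{c-j}$ is that of $V_1$ on $\gr_j$. So $H_1^{\et}(k')$ has the single part $j$, the single part $c-j$, or these two parts.

\smallskip
\fbox{$(F,V)\ne0$ on $\gr_j$ with $2j=c$.}
Let $P'\subset\gr_j$ be maximal among the isotropic subspaces, stable under $F$ and $V$, such that $(F,V)\ne0$ on $Q=P'^\perp/P'$. By adjunction $F\ne0$ on $Q$. Let $\ell\subset Q$ be a line killed by $F$ and $V$. By maximality $F(\ell^\perp)\subseteq\ell$, so $F$ has rank at most $2$ on $Q$.

Choose $\bar x\in Q$ with $\la\bar x,F\bar x\ra\ne0$, lift it to $x\in N_j$, and use $n=x\otimes\la x,\cdot\ra$. This preserves $N$ and $N'$ and satisfies $n^2=0$ and $n^*=-n$. It acts by zero on $P'$, on $\gr_j/P'^\perp$ and on the other $\gr_i$. On $Q\otimes k'$ the rank of $F_1$ is at most $2$. The matrix of $F_1^m$ is a polynomial in $u$ over $k$, and its coefficient in degree $1+p+\dots+p^{m-1}$ is the matrix of $(nF)^m\ne0$. As $u$ is transcendental over $k$, $F_1$ is not nilpotent. So the type is $(c/2)$ or $(c/2,c/2)$.

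\smallskip
In the remaining cases $F=V=0$ on every $\gr_i$. Let $j$ be the largest index with $N_j\ne0$; by duality $2j\ge c$.

\smallskip
\fbox{$2j\ne c+1$.}
Take $n$ as in Case 2 of \ref{prop:GL} and use $\tilde n$. On the graded pieces $F_1=u(nF-n^*F)$. By \ref{rem:degrees} and duality, $nF$ is concentrated in degree $j$, while $n^*F$ is concentrated in degree $c+1-j\ne j$ and has rank at most $1$. So the type is $(j)$ or $(j,c+1-j)$. In the second case $c+1-j<j$, hence $c+1-j\le c/2$.

\smallskip
\fbox{$2j=c+1$.}
Here $N=N_{j-1}\oplus N_j$, with summands of the same rank $g=\dim X$. The lattices $FN$, $VN$ and $N''=p^{1-j}N'$ all have colength $g$ in $N$, so they coincide by \eqref{eq:top}. Choose $x\in N$ such that $\la x,Fx\ra$ is a unit and use $n=x\otimes\la x,\cdot\ra$. It is admissible, because it preserves $N$ and
$$nF(N'')=n(pN)\subseteq N'',\qquad Vn(N'')\subseteq VN=N''.$$
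On the graded pieces $F_1=u\,nF$. The operator $nF$ has rank $1$ on $N/pN$ and sends $x$ to a unit multiple of $x$. So the stable rank of $F_1$ is $1$.
\end{proof}

\section{Special fibers of models of diagonalizable group schemes}

It is convenient to work on the dual side. We say that $G$ is a \emph{degeneration of $A$} if it is the special fiber of a finite flat group scheme with generic fiber the constant group $A$, over some d.v.r.\ over $k$. Thus $G$ is a degeneration of $D(A)$ if and only if $G^\vee$ is a degeneration of $A$. In unequal characteristic we may adjoin roots of unity to $R$, so $A$ and $D(A)$ have the same degenerations, and this class is stable under Cartier duality. In the next two lemmas the characteristic, equal or unequal, is fixed.

\begin{lem}\label{lem:closed}
Let $\mathcal G$ be a finite flat group scheme over $k[[t]]$. If $\mathcal G_{k'}$ is a degeneration of $A$, then so is $\mathcal G_k$.
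\end{lem}

\begin{proof}
Let $\cM$ be the affine $\Lambda$-scheme of commutative and cocommutative Hopf algebra structures on the free module of rank $|A|$. Let $\cU$ be the open subscheme of its generic fiber over which the group scheme is \'etale with geometric fibers isomorphic to $A$. Bases of the ring of a special fiber can be lifted, and an \'etale $K$-group scheme becomes constant after a finite extension. So a point of $\cM(k)$ lifts to $\cU$ if and only if its group scheme is a degeneration of $A$. Now apply \ref{lem:spec}.
\end{proof}

\begin{lem}\label{lem:ext}
Let $A_1\subseteq A_2\subseteq A$, with $A_1=0$ in equal characteristic. If $G$ is local-local and is a degeneration of $A_2/A_1$, then $D(A_1)\times G\times A/A_2$ is a degeneration of $A$.
\end{lem}

\begin{proof}
We first show that, if $G'$ is a local degeneration of $A_2$, then $G'\times A/A_2$ is a degeneration of $A$. Let $\mathcal G'$ be a model of $A_2$ with special fiber $G'$. The equality $A_2=\mathcal G'(K)=\mathcal G'(R)$ gives a homomorphism $\iota:(A_2)_R\to\mathcal G'$. Embed $(A_2)_R$ in $\mathcal G'\times A_R$ by $a\mapsto(\iota(a),-a)$. The quotient is finite and flat with generic fiber $A$. As $G'$ is local we have $\iota_k=0$, so the special fiber is $G'\times A/A_2$.

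It remains to see that $D(A_1)\times G$ is a degeneration of $A_2$ in unequal characteristic. Apply what we have just proved to $G^\vee$ and to the Pontryagin dual of $0\to A_1\to A_2\to A_2/A_1\to0$, and then take Cartier duals.
\end{proof}

\begin{prop}\label{prop:ll}
Let $G$ be a finite local-local $k$-group scheme. If $\type(A)\ge\tau_p(G)$, then $G$ is a degeneration of $A$ in unequal characteristic. If $\type(A)\ge\tau_V(G)$, then it is one in equal characteristic.
\end{prop}

\begin{proof}
Both inductions below run over all algebraically closed fields $k$ at once.

\smallskip
\fbox{Equal characteristic.}
We argue by induction on the order of $G$, the case $G=0$ being trivial. Take the deformation of \ref{prop:equal}, with $\mathcal G_{k'}=G_1\times\Z/p^m\Z$. Then $\tau_V(G_1)$ is obtained from $\tau_V(G)$ by deleting the part $m$. By \ref{lem:kostka} there is $A_2\subseteq A$ with $A/A_2\simeq\Z/p^m\Z$ and $\type(A_2)\ge\tau_V(G_1)$. By induction $G_1$ is a degeneration of $A_2$. By \ref{lem:ext}, $\mathcal G_{k'}$ is a degeneration of $A$, and by \ref{lem:closed} so is $G$.

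\smallskip
\fbox{Unequal characteristic.}
Let $\mathbb D$ be the Dieudonn\'e ring. The Dieudonn\'e module of $G$ is killed by $F^m$ and $V^m$ for some $m\ge1$, so it is a quotient of a sum of copies of $\mathbb D/\mathbb D(F^m-V^m)$. Hence $G$ embeds in a local-local $p$-divisible group $X$. We argue by induction on the height of $X$, the case $X=0$ being trivial.

By \ref{prop:GL}, $G$ has a deformation $\mathcal G$ over $k[[t]]$ with
$$\mathcal G_{k'}\simeq\mu_{p^a}\times G_1\times\Z/p^b\Z,\qquad a,b\ge0,\qquad\tau_p(\mathcal G_{k'})=\tau_p(G),$$
where $G_1$ lies in a local-local $p$-divisible group of smaller height. So $\tau_p(G_1)$ is obtained from $\tau_p(G)$ by deleting $a$ and $b$. The two assertions of \ref{lem:kostka}, applied one after the other, give $A_1\subseteq A_2\subseteq A$ with
$$A/A_2\simeq\Z/p^b\Z,\qquad A_1\simeq\Z/p^a\Z,\qquad\type(A_2/A_1)\ge\tau_p(G_1).$$
By induction $G_1$ is a degeneration of $A_2/A_1$. We conclude by \ref{lem:ext} and \ref{lem:closed} as before.
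\end{proof}

\begin{thm}\label{thm:main}
Let $G$ be a finite $k$-group scheme and let $\Gamma$ be the character group of $G^{\mm}$.
\begin{itemize}
\item[(i)] $G$ is a degeneration of $D(A)$ in unequal characteristic if and only if there are subgroups $A_1\subseteq A_2\subseteq A$ with $A_1\simeq G^{\et}(k)$, $A/A_2\simeq\Gamma$ and $\type(A_2/A_1)\ge\tau_p(G^{\lo})$.
\item[(ii)] $G$ is a degeneration of $D(A)$ in equal characteristic if and only if $G^{\et}=0$ and there is a subgroup $A_2\subseteq A$ with $A/A_2\simeq\Gamma$ and $\type(A_2)\ge\tau_F(G^{\lo})$.
\end{itemize}
\end{thm}

\begin{proof}
We have $G^\vee=D(G^{\et}(k))\times(G^{\lo})^\vee\times\Gamma$, and we must decide when this is a degeneration of $A$. The conditions are sufficient by \ref{prop:ll} and \ref{lem:ext}.

Conversely let $\mathcal G$ be a model of $A$ with special fiber $G^\vee$. Since $R$ is complete, there is a filtration $\mathcal G^{\mm}\subseteq\mathcal G^0\subseteq\mathcal G$ by the multiplicative part and the identity component. Its graded pieces lift the three factors of $G^\vee$. Let $A_1\subseteq A_2\subseteq A$ be its generic fiber. The first graded piece is diagonalizable and the last is constant, so $A_1\simeq G^{\et}(k)$ and $A/A_2\simeq\Gamma$. The inequalities follow from \ref{lem:semi} applied to $\mathcal G^0/\mathcal G^{\mm}$. In equal characteristic \ref{lem:semi} also gives $\mathcal G^{\mm}=0$.
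\end{proof}

\begin{cor}\label{cor:cyclic}
A group scheme $G$ of order $p^n$ is a degeneration of $\mu_{p^n}$ in unequal characteristic if and only if $\Gamma$ and $G^{\et}(k)$ are cyclic. It is one in equal characteristic if and only if $\Gamma$ is cyclic and $G^{\et}=0$.
\end{cor}

\begin{proof}
The subquotients of a cyclic group are cyclic, and $(m)$ is the largest partition of $m$.
\end{proof}

\begin{ex}
Let $X$ be a local-local $p$-divisible group of height $h$. Then $\tau_p(X[p^m])=(m,\dots,m)$. So $X[p^m]$ is a degeneration of $A$ in unequal characteristic if and only if $A$ has order $p^{mh}$ and can be generated by $h$ elements.
\end{ex}

\begin{rem}
Let $\nu,\alpha,\beta$ be the types of $A$, $G^{\et}(k)$, $\Gamma$, and let $\kappa=\tau_p(G^{\lo})$. By \cite{Kl} and \cite[I \S6]{Ma}, condition (i) says that the Schur function $s_\nu$ occurs in $s_\alpha s_\beta h_\kappa$, where $h_\kappa$ is the complete symmetric function. In particular it does not depend on $p$.
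\end{rem}

\begin{rem}
The ring $R$ must be allowed to ramify. If its ramification index is less than $p-1$, then $D(A)_K$ has only one model (\cite[3.3.3]{Ray}). Our proof does not give an explicit bound for the ramification which is needed.
\end{rem}

\section{Liftings of polarized isogenies}

\subsection{Lagrangian subgroups of $(\Z/p^c\Z)^{2g}$}

Let $T=\Z_p^{2g}$, with symplectic basis $e_1,\dots,e_g$, $f_1,\dots,f_g$, and let $\mathbf K=\GSp(T)$. For $\chi\in\Z^g$ let $p^\chi$ be the similitude $e_i\mapsto p^{\chi_i}e_i$, $f_i\mapsto p^{c-\chi_i}f_i$. Let $\chi^+$ be the list of the $2g$ numbers $\chi_i$ and $c-\chi_i$ in decreasing order. For $\nu\in\Sigma_g$ put $C_\nu=\mathbf Kp^\chi\mathbf K$, where $\chi^+=\nu$.

By the Cartan decomposition, the Lagrangian subgroups of $T/p^cT$ of type $\nu$ are the groups $\gamma T/p^cT$ with $\gamma\in C_\nu$, and they form one orbit under $\Sp(T)$. The order on $\Sigma_g$ is the usual order on dominant coweights of $\GSp_{2g}$.

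\begin{defn}\label{def:leadsto}
Let $0\le r\le g$ and let $E\subseteq T/p^cT$ be spanned by $e_1,\dots,e_r$. Let $\nu\in\Sigma_g$, let $\kappa\in\Sigma_{g-r}$, and let $\alpha$ be a partition written with $r$ parts, some possibly zero. We write $\nu\leadsto(\alpha,\kappa)$ if there is a Lagrangian subgroup $J\subseteq T/p^cT$ of type $\nu$ such that $J/(J\cap E^\perp)$ has type $\alpha$ and $(J\cap E^\perp)/(J\cap E)$ has type $\kappa$.
\end{defn}

The second quotient is a Lagrangian subgroup of $E^\perp/E$, and $J\cap E$ is the annihilator in $E$ of the first. For $r=0$ the relation says that $\nu=\kappa$.

We recall some facts about constant terms. Let $P=LU$ be a parabolic subgroup of $\GSp_{2g}$, with $L$ containing the diagonal torus $Z$. For a $\mathbf K$-double coset $C$ put
$$S_L(C)=\{l\in L(\Q_p)\ ;\ U(\Q_p)\,l\cap C\ne\emptyset\}.$$
This is the support of the constant term of the characteristic function of $C$. We use the same notation when $\GSp_{2g}$ is replaced by a Levi subgroup.
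\begin{itemize}
\item[(S1)] $S_L(C)$ is a union of $L(\Z_p)$-double cosets, and it depends only on $L$, not on $P$.
\item[(S2)] If $L_0\subseteq L$, then $S_{L_0}(C)$ is the union of the $S_{L_0}(C')$ over the double cosets $C'\subseteq S_L(C)$.
\item[(S3)] $p^\chi\in S_Z(C_\nu)$ if and only if $\chi^+\le\nu$.
\end{itemize}
Indeed constant terms are transitive and preserve nonnegativity, which gives (S2). Statement (S1) follows from transitivity and from the injectivity and Weyl invariance of the Satake transform (\cite[\S4]{Ca}). Statement (S3) is the theorem of Rapoport (\cite{Rap}; see also \cite{Ha}).

Now let $P$ be the stabilizer of the span of $e_1,\dots,e_r$, with Levi subgroup $L_r=\GL_r\times\GSp_{2g-2r}$. If $\gamma\in U(\Q_p)\,l\,\mathbf K$, then $\gamma T$ and $lT$ have the same graded pieces for the flag stabilized by $P$. So the Iwasawa decomposition gives
\begin{equation}\label{eq:iwasawa}
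\nu\leadsto(\alpha,\kappa)\iff\{\operatorname{diag}(p^{\alpha_1},\dots,p^{\alpha_r})\}\times C_\kappa\subseteq S_{L_r}(C_\nu).
\end{equation}

\begin{lem}\label{lem:gsp4}
Let $g=2$ and $\alpha=(j_1,j_2)$ with $j_1\ge c/2\ge j_2$. If $\nu\ge\alpha^+$, then $p^\alpha\in S_{L_2}(C_\nu)$.
\end{lem}

\begin{proof}
Put $d_1=j_1-c/2$, $d_2=c/2-j_2$ and $n_i=\nu_i-c/2$ for $i=1,2$. These four numbers are nonnegative and lie in $c/2+\Z$. The hypothesis reads
$$n_1\ge\max(d_1,d_2),\qquad n_1+n_2\ge d_1+d_2.$$
For $x,y,z\in\Q_p$ consider, in the basis $e_1,e_2,f_1,f_2$, the element $\gamma\in U(\Q_p)p^\alpha$ given by
$$p^{-c/2}\gamma=\begin{pmatrix}1&0&x&y\\0&1&y&z\\0&0&1&0\\0&0&0&1\end{pmatrix}\operatorname{diag}(p^{d_1},p^{-d_2},p^{-d_1},p^{d_2}).$$
Write $\|\cdot\|=-v_p(\cdot)$. Let $m_1$ and $m_2$ be the maxima of $\|\cdot\|$ on the entries and on the $2\times2$ minors of this matrix. Then $\gamma\in C_\nu$ if and only if $m_1=n_1$ and $m_2=n_1+n_2$. Using $d_1,d_2\ge0$ we find
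\begin{align*}
m_1&=\max\bigl(d_1,\ d_2,\ \|x\|+d_1,\ \|y\|+d_1,\ \|z\|-d_2\bigr),\\
m_2&=\max\bigl(d_1+d_2,\ \|x\|+d_1+d_2,\ \|y\|,\ d_1-d_2+\max(\|y\|,\|z\|,\|xz-y^2\|)\bigr).
\end{align*}
If $n_2\ge d_2$, take $x=p^{d_1-n_1}$, $y=0$ and $z=p^{-d_2-n_2}$. Then
$$m_1=\max(d_1,d_2,n_1,n_2),\qquad m_2=\max(d_1+d_2,\ n_1+d_2,\ n_2+d_1,\ n_1+n_2).$$
If $n_2<d_2$, take $x=p^{d_1+d_2-n_1-n_2}$, $y=p^{d_1-n_1}$ and $z=y^2/x$. Then
\begin{align*}
m_1&=\max(d_1,\ d_2,\ n_1+n_2-d_2,\ n_1,\ n_1-n_2-d_1),\\
m_2&=\max(d_1+d_2,\ n_1+n_2,\ n_1-d_1,\ n_1-d_2,\ n_1-n_2).
\end{align*}
In both cases $m_1=n_1$ and $m_2=n_1+n_2$.
\end{proof}

The following is the symplectic counterpart of \ref{lem:kostka}.

\begin{prop}\label{prop:satake}
Let $\alpha$ have $r$ parts in $[0,c]$, where either $r=1$, or $r=2$ and $\alpha_1\ge c/2\ge\alpha_2$. Let $\kappa^-\in\Sigma_{g-r}$, and let $\kappa\in\Sigma_g$ be obtained by adding to it the parts $\alpha_i$ and $c-\alpha_i$. If $\nu\in\Sigma_g$ and $\nu\ge\kappa$, then $\nu\leadsto(\alpha,\kappa')$ for some $\kappa'\ge\kappa^-$.
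\end{prop}

\begin{proof}
Choose $\eta\in\Z^{g-r}$ with $\eta^+=\kappa^-$ and put $\chi=(\alpha,\eta)$. By (S3), $p^\chi\in S_Z(C_\nu)$. Let $L_0\subseteq L_r$ be the product of $\GL_r$ and of the diagonal torus of $\GSp_{2g-2r}$. We claim that
\begin{equation}\label{eq:claim}
p^\chi\in S_{L_0}(C_\nu).
\end{equation}
If $r=1$ then $L_0=Z$ and there is nothing to prove. If $r=2$, let $L'\simeq\GSp_4\times\GL_1^{g-2}$ be the Levi subgroup which stabilizes the span of $e_1,e_2,f_1,f_2$ and each of the other coordinate lines. It contains $L_0$. By (S2) there is a double coset $C'\subseteq S_{L'}(C_\nu)$ with $p^\chi\in S_Z(C')$. Its component in $\GL_1^{g-2}$ is given by $\eta$. By (S3) its component in $\GSp_4$ is $C_\rho$ for some $\rho\ge\alpha^+$. So $p^\chi\in S_{L_0}(C')$ by \ref{lem:gsp4}, and \eqref{eq:claim} follows from (S1) and (S2).

Now apply (S2) to $L_0\subseteq L_r$. There is a double coset $C''\subseteq S_{L_r}(C_\nu)$ with $p^\chi\in S_{L_0}(C'')$. The two Levi subgroups share the factor $\GL_r$, so the first component of $C''$ is the double coset of $\operatorname{diag}(p^{\alpha_i})$. By (S3) the second component is $C_{\kappa'}$ with $\kappa'\ge\eta^+=\kappa^-$. We conclude by \eqref{eq:iwasawa}.
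\end{proof}

\subsection{Liftings of triples}

We say that a triple over $k$ is \emph{$\nu$-liftable} if it lifts to a triple $(\cX,\lambda,\cH)$ over a d.v.r.\ of unequal characteristic with $\cH(\overline K)$ of type $\nu$. We use the same word when $X$ is replaced by a principally polarized abelian variety $B$. By the Serre--Tate theorem and Grothendieck's existence theorem, liftings of $(B,\lambda,H)$ to any d.v.r.\ over $k$ correspond to liftings of $(B[p^\infty],\lambda,H)$.

\begin{lem}\label{lem:closedSp}
If the fiber over $k'$ of a triple over $k[[t]]$ is $\nu$-liftable, then so is its special fiber.
\end{lem}

\begin{proof}
We recall why the special fiber $(X,\lambda)$ comes from a principally polarized abelian variety. Its Newton polygon is symmetric, so it is that of an abelian variety (\cite{Ta}), which up to isogeny is principally polarized. Symplectic isocrystals over $k$ are determined by their Newton polygon. Indeed the slopes different from $1/2$ are paired hyperbolically, and hermitian forms over the quaternion division algebra over $\Q_p$ are classified by their rank. So a $p$-power quasi-isogeny gives the required abelian variety.

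The whole triple therefore comes from a principally polarized abelian scheme over $k[[t]]$. Fix a level $\ge3$ prime to $p$. Let $\cM$ be the $\Z_p$-scheme which classifies principally polarized abelian schemes with a structure of this level and a Lagrangian subgroup of the $p^c$-torsion. It is projective over the Siegel moduli scheme, hence of finite type. The locus $T_\nu$ where the subgroup has type $\nu$ is open in its generic fiber. Now apply \ref{lem:spec} with $\cU=T_\nu$.
\end{proof}

For ordinary groups the next lemma is the argument which underlies the congruence relation (\cite[VII.4]{FC}, \cite{We}, \cite{Mo}).

\begin{lem}\label{lem:levi}
Let $(X,\lambda,H)$ be a triple over $k$. Let $r$ be the height of $X^{\et}$ and let $\alpha$ be the type of $H(k)$, written with $r$ parts. The triple is $\nu$-liftable if and only if there is $\kappa'$ such that $\nu\leadsto(\alpha,\kappa')$ and $(X^{\lo},\lambda,H^{\lo})$ is $\kappa'$-liftable.
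\end{lem}

\begin{proof}
Let $(\cX,\lambda)$ be any lifting of $(X,\lambda)$. Its filtration $\cX^{\mm}\subseteq\cX^0\subseteq\cX$ gives a flag $E\subseteq E^\perp$ in $\cX[p^c](\overline K)$, which in a suitable symplectic basis is that of \ref{def:leadsto}.

Let $\cH\subseteq\cX[p^c]$ be a finite flat subgroup, with its filtration $\cH^{\mm}\subseteq\cH^0\subseteq\cH$. The maps from the graded pieces of $\cH$ to those of $\cX[p^c]$ are closed immersions, since this holds on the special fiber. So the filtration of $\cH(\overline K)$ is the one induced by the flag, and the graded pieces of $\cH$ are the schematic closures of those of $\cH_K$. The subgroup $\cH_k\subseteq X$ is the product of their special fibers. Thus \emph{$\cH_k$ depends only on the graded pieces of $\cH(\overline K)$ for the flag.}

If $\cH$ is a Lagrangian lifting of $H$ of type $\nu$, then $\cH^0/\cH^{\mm}\subset\cX^0/\cX^{\mm}$ is a Lagrangian lifting of $H^{\lo}$. Its type $\kappa'$ satisfies $\nu\leadsto(\alpha,\kappa')$.

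Conversely let $(\cX^{\lo},\lambda,\cH^{\lo})$ be a lifting of type $\kappa'$. The multiplicative and \'etale parts of $X$ and $H$ lift uniquely, together with their duality. Put $\cX=\cX^{\mm}\times\cX^{\lo}\times\cX^{\et}$ and $\cH'=\cH^{\mm}\times\cH^{\lo}\times\cH^{\et}$. By hypothesis $\cX[p^c](\overline K)$ has a Lagrangian subgroup $J$ of type $\nu$ whose graded pieces have the same types as those of $\cH'(\overline K)$. Moving $J$ by an element of $\GL_r(\Z_p)\times\Sp_{2g-2r}(\Z_p)$, we can assume that the graded pieces are equal. Enlarge $R$ so that $J$ is defined over $K$, and let $\cH$ be its schematic closure. It is isotropic by flatness and has order $p^{cg}$, so it is Lagrangian. By the above $\cH_k=\cH'_k=H$.
\end{proof}

\subsection{The closure of a Hecke correspondence}

\begin{thm}\label{thm:siegel}
Let $(B,\lambda)$ be a principally polarized abelian variety over $k$ of dimension $g$ and $p$-rank $r$. Let $H\subseteq B[p^c]$ be a Lagrangian subgroup scheme and let $\alpha$ be the type of $H(k)$, written with $r$ parts. For $\nu\in\Sigma_g$ the following are equivalent:
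\begin{itemize}
\item[(i)] $(B,\lambda,H)$ is $\nu$-liftable;
\item[(ii)] $(B,\lambda,H)$ lies in the closure of $T_\nu$;
\item[(iii)] $\nu\leadsto(\alpha,\kappa')$ for some $\kappa'\ge\tau_p(H^{\lo})$.
\end{itemize}
If $r=0$, the last condition is $\nu\ge\tau_p(H)$.
\end{thm}

\begin{proof}
The equivalence of (i) and (ii) is \ref{lem:spec}. By \ref{lem:levi} it remains to prove that a triple $(X,\lambda,H)$, with $X$ local-local of dimension $g$, is $\nu$-liftable if and only if $\nu\ge\tau_p(H)$. The condition is necessary by \ref{lem:semi}.

We prove that it is sufficient by induction on $g$, for all $k$ at once. The case $g=0$ is trivial. Let $g>0$ and let $(X_1,\lambda_1,H_1)$ be given by \ref{prop:Sp}. Let $\beta$ be the type of $H_1(k')$, with one or two parts, and put $\kappa^-=\tau_p(H_1^{\lo})$. The group $H_1^{\mm}$ is the annihilator of $H_1^{\et}$ in $X_1^{\mm}[p^c]$. So $\tau_p(H)=\tau_p(H_1)$ is obtained from $\kappa^-$ by adding the parts $\beta_i$ and $c-\beta_i$.

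By \ref{prop:satake} we have $\nu\leadsto(\beta,\kappa')$ for some $\kappa'\ge\kappa^-$. By induction $(X_1^{\lo},\lambda_1,H_1^{\lo})$ is $\kappa'$-liftable. By \ref{lem:levi} the triple $(X_1,\lambda_1,H_1)$ is $\nu$-liftable, and by \ref{lem:closedSp} so is $(X,\lambda,H)$.
\end{proof}

\begin{cor}
Let $(B,\lambda)$ be a principally polarized abelian variety of dimension $g$ and $p$-rank $0$ over $k$.
\begin{itemize}
\item[(i)] Every isogeny $f:(B,\lambda)\to(B',\lambda')$ of principally polarized abelian varieties with $f^*\lambda'=p^c\lambda$ is the reduction of such an isogeny in characteristic $0$ with kernel $(\Z/p^c\Z)^g$.
\item[(ii)] If $c=2m$, multiplication by $p^m$ on $B$ lies in the closure of $T_\nu$ for every $\nu\in\Sigma_g$.
\end{itemize}
\end{cor}

\begin{proof}
The largest element of $\Sigma_g$ is $(c,\dots,c,0,\dots,0)$. If $c=2m$, the smallest is $(m,\dots,m)=\tau_p(B[p^m])$.
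\end{proof}

\begin{thebibliography}{99}

\bibitem{BBM} P. Berthelot, L. Breen and W. Messing, \emph{Th\'eorie de Dieudonn\'e cristalline II}, Lecture Notes in Math. 930, Springer, 1982.

\bibitem{Ca} P. Cartier, \emph{Representations of $p$-adic groups: a survey}, Proc. Sympos. Pure Math. 33, Part 1, Amer. Math. Soc., 1979, 111--155.

\bibitem{DG} M. Demazure and P. Gabriel, \emph{Groupes alg\'ebriques, Tome I}, Masson and North-Holland, 1970.

\bibitem{FC} G. Faltings and C.-L. Chai, \emph{Degeneration of abelian varieties}, Springer, 1990.

\bibitem{Ha} T. J. Haines, \emph{On matrix coefficients of the Satake isomorphism: complements to the paper of M.~Rapoport}, Manuscripta Math. 101 (2000), 167--174.

\bibitem{dJ} A. J. de Jong, \emph{Crystalline Dieudonn\'e module theory via formal and rigid geometry}, Publ. Math. IH\'ES 82 (1995), 5--96.

\bibitem{KM} N. Katz and B. Mazur, \emph{Arithmetic moduli of elliptic curves}, Ann. of Math. Studies 108, Princeton Univ. Press, 1985.

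\bibitem{Kl} T. Klein, \emph{The multiplication of Schur-functions and extensions of $p$-modules}, J. London Math. Soc. 43 (1968), 280--284.

\bibitem{Le} S. Y. Lee, \emph{Eichler--Shimura relations for Shimura varieties of Hodge type}, arXiv:2006.11745.

\bibitem{Ma} I. G. Macdonald, \emph{Symmetric functions and Hall polynomials}, 2nd ed., Oxford Univ. Press, 1995.

\bibitem{MRT} A. M\'ezard, M. Romagny and D. Tossici, \emph{Models of group schemes of roots of unity}, Ann. Inst. Fourier 63 (2013), 1055--1135.

\bibitem{Mo} B. Moonen, \emph{Serre--Tate theory for moduli spaces of PEL type}, Ann. Sci. \'Ecole Norm. Sup. 37 (2004), 223--269.

\bibitem{No} P. Norman, \emph{An algorithm for computing local moduli of abelian varieties}, Ann. of Math. 101 (1975), 499--509.

\bibitem{OM} F. Oort and D. Mumford, \emph{Deformations and liftings of finite, commutative group schemes}, Invent. Math. 5 (1968), 317--334.

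\bibitem{Rap} M. Rapoport, \emph{A positivity property of the Satake isomorphism}, Manuscripta Math. 101 (2000), 153--166.

\bibitem{Ray} M. Raynaud, \emph{Sch\'emas en groupes de type $(p,\dots,p)$}, Bull. Soc. Math. France 102 (1974), 241--280.

\bibitem{Ta} J. Tate, \emph{Classes d'isog\'enie des vari\'et\'es ab\'eliennes sur un corps fini (d'apr\`es T. Honda)}, S\'eminaire Bourbaki 1968/69, exp. 352.

\bibitem{TO} J. Tate and F. Oort, \emph{Group schemes of prime order}, Ann. Sci. \'Ecole Norm. Sup. 3 (1970), 1--21.

\bibitem{To} D. Tossici, \emph{Models of $\mu_{p^2,K}$ over a discrete valuation ring}, with an appendix by X. Caruso, J. Algebra 323 (2010), 1908--1957.

\bibitem{We} T. Wedhorn, \emph{Congruence relations on some Shimura varieties}, J. Reine Angew. Math. 524 (2000), 43--71.

\end{thebibliography}

\end{document}
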